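\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\En{\mathcal{E}}
\def\Gr{\mathcal{G}}
\def\Fr{\Z[\frac12]}

\title{\bf Optimal moment conditions for convergence to the ends of a Schreier graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stankov proved that a transient random walk on a Schreier graph converges to an end if the measure inducing it has a finite first moment. We replace the first moment by a weaker one, defined in terms of capacities, and find the exact moment needed for each isoperimetric inequality. For non-amenable graphs it is the logarithmic moment. If such a graph has finitely many cone types, a finite logarithmic moment also makes the end space the whole Poisson boundary, with no assumption on entropy. This applies to free groups and to Thompson's group $T$ acting on the dyadic numbers. We show that the logarithmic moment for $T$ and the first moment for $F$ cannot be weakened.
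\end{abstract}

\section{Introduction}

Let $G$ be a group with a finite symmetric generating set $S$ and word length $|\cdot|$, acting transitively on the right on an infinite set $X$. The Schreier graph $\Gamma$ has vertex set $X$ and an edge labelled $s$ from $x$ to $x.s$ for each $s\in S$. A probability measure $\mu$ on $G$ induces the walk $Z_n=x.w_n$, where $w_n=h_1\cdots h_n$ and the increments $h_i$ are independent with law $\mu$. We call $\mu$ \textit{non-degenerate} if its support generates $G$ as a semigroup. For a non-decreasing function $\phi\geq0$, it has a \textit{finite $\phi$-moment} if $\sum_g\mu(g)\phi(|g|)<\infty$. We ask which moments force $Z_n$ to converge to an end of $\Gamma$.

For a finitely supported function $f$ on $X$ and a finite set $B\subset X$, put
$$\En_\mu(f)=\frac12\sum_{g,x}\mu(g)\big(f(x.g)-f(x)\big)^2,\qquad \capa_\mu(B)=\inf\{\En_\mu(f):f\geq1\text{ on }B\},$$
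and define
$$\kappa_\mu(k)=\inf_{|B|=k}\capa_\mu(B),\qquad \Phi_\mu(n)=\sum_{k=1}^n\frac1{1+\kappa_\mu(k)}.$$
When $\mu$ is the uniform measure $u_S$ on $S$, we use the subscript $\Gamma$. The main result is the following.

\begin{thm}\label{main}
Let $\mu$ be a probability measure on $G$ whose induced walk is transient. If $\mu$ has a finite $\Phi_\mu$-moment, then the walk converges almost surely to an end of $\Gamma$. If $\supp\mu$ generates $G$, a finite $\Phi_\Gamma$-moment is sufficient.
\end{thm}

Since $\Phi_\mu(n)\leq n$, this contains the theorem of Stankov~\cite[Theorem~1.1]{St}, which assumes a finite first moment. Our hypothesis is strictly weaker whenever $\kappa_\mu$ is unbounded. The earlier theorem for spectral radius less than one (see Kaimanovich--Woess~\cite{KW} and Woess~\cite[Theorem~21.16]{W}) also needs a first moment, although it covers chains that do not come from a group action.

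The condition can be read off from isoperimetry. Write $\partial B=\{(x,s)\in B\times S:x.s\notin B\}$, and let $I$ be non-decreasing with $1\leq I(k)\leq k$. We say that $\Gamma$ is \textit{$I$-isoperimetric} if $|\partial B|\geq cI(|B|)$ for some $c>0$ and all finite non-empty $B$. Set
$$\Psi_I(n)=\sum_{k=1}^n\min\Big\{1,\sum_{j\geq k}\frac1{I(j)^2}\Big\}.$$

\begin{thm}\label{sharp}
For any such $I$ and any non-decreasing $\phi\geq0$, the following are equivalent.
\begin{enumerate}
\item $\liminf_{n\to\infty}\phi(n)/\Psi_I(n)>0$.
\item On every $I$-isoperimetric Schreier graph, every transient walk induced by a non-degenerate measure with a finite $\phi$-moment converges almost surely to an end.
\item Statement 2 holds for symmetric measures.
\end{enumerate}
\end{thm}

Here are some cases, up to multiplicative constants.
\begin{center}
\begin{tabular}{l|l}
$I(k)$ & optimal moment $\Psi_I(n)$\\ \hline
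$1$ (all Schreier graphs) & $n$\\
$k^{1/2}(\log k)^\beta$, $\beta>1/2$ & $n/(\log n)^{2\beta-1}$\\
$k^{1-1/D}$, $D>2$ & $n^{2/D}$\\
$k/(\log k)^\beta$, $\beta>0$ & $(\log n)^{1+2\beta}$\\
$k$ (non-amenable graphs) & $\log n$
\end{tabular}
\end{center}

We also describe the limit $Z_\infty$. Its law for the walk started at $x$ is the \textit{exit measure} $\nu_x$.

\begin{thm}\label{exit}
Let $\mu$ be non-degenerate with a finite $\Phi_\Gamma$-moment.
\begin{enumerate}
\item Let $A$ be a component of the complement of a finite set. If $A$ is a transient graph, then every $\nu_x$ gives positive mass to the ends lying in $A$. In particular, if there are two disjoint such components, the Poisson boundary of the induced walk is non-trivial.
\item If $\kappa_\Gamma$ is unbounded, then $\nu_x\to\delta_\xi$ weakly as $x\to\xi$, for every end $\xi$.
\end{enumerate}
\end{thm}

For Thompson's group $F$, non-triviality of the exit measure was derived from self-similarity of the graph by Kaimanovich~\cite{K17} and Stankov~\cite{St}. Part~1 needs no self-similarity. Part~2 solves the Dirichlet problem at infinity, which is treated in~\cite{KW} for non-amenable graphs under a first moment condition.

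When the graph is self-similar in the sense of Definition~\ref{cones}, we obtain the whole boundary.

\begin{thm}\label{poisson}
Let $\Gamma$ be non-amenable with finitely many cone types, and let $\mu$ be non-degenerate with a finite logarithmic moment. Then the end space with the exit measures is the Poisson boundary of the induced walk. That is, every bounded harmonic function has the form $x\mapsto\int u\,d\nu_x$ for a bounded Borel function $u$ on the ends.
\end{thm}

To our knowledge this is new even for the Cayley graph of a free group. There the identification was proved by Kaimanovich~\cite{K00} for measures with both finite entropy and a finite logarithmic moment, and by Chawla--Forghani--Frisch--Tiozzo~\cite{CFFT} for measures with finite entropy. Chawla and Frisch~\cite{CF} showed that it fails for some measures. The logarithmic moment alone was known to suffice on free \textit{semigroups}; see Forghani--Tiozzo~\cite{FT}, who attribute that case to Forghani and Kaimanovich. For walks of bounded range on trees see Picardello--Woess~\cite{PW}, and for the simple random walk on the dyadic Schreier graph of $F$, which is amenable, see M\"onch~\cite{Mo}.

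Our last result concerns Thompson's groups (see~\cite{CFP}). The group $T$ consists of the orientation-preserving piecewise linear homeomorphisms of $\R/\Z$ that preserve the dyadic points, have finitely many break points, all dyadic, and have slopes in $2^\Z$. The group $F$ is the stabiliser of $0$. We let $T$ act on $\Fr/\Z$ and $F$ on $\Fr\cap(0,1)$.

\begin{thm}\label{thompson}
Let $\phi\geq0$ be non-decreasing.
\begin{enumerate}
\item For every non-degenerate measure on $T$ with a finite logarithmic moment, the induced walk converges to an end. Its Poisson boundary is non-trivial and equals the end space, which is the set of odd $2$-adic integers.
\item If $\liminf\phi(n)/\log n=0$, there is a symmetric non-degenerate measure on $T$ with a finite $\phi$-moment whose induced walk has trivial Poisson boundary and almost surely does not converge to an end.
\item If $\liminf\phi(n)/n=0$, there is a non-degenerate measure on $F$ with a finite $\phi$-moment whose induced walk has trivial Poisson boundary and almost surely does not converge to an end.
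\end{enumerate}
\end{thm}

For $F$, a finite first moment gives a non-trivial boundary~\cite{St}, while Juschenko and Zheng~\cite{JZ} found a measure with trivial boundary, with no estimate on its moments. Part~3 closes the gap between these results. Unlike theirs, our measure on $F$ is not symmetric, and we do not determine the optimal moment for symmetric measures on $F$.

\section{Preliminaries}

A sequence of vertices converges to an end if and only if, for each finite $K$, it eventually stays in a single component of $\Gamma\setminus K$. We write $d=|S|$. The letters $c,C$ denote positive constants that may change from line to line.

The kernel $P(x,y)=\mu\{g:x.g=y\}$ is doubly stochastic. Its transpose is induced by the reflected measure $g\mapsto\mu(g^{-1})$, which has the same energy $\En_\mu$. The Green function is $\Gr(x,y)=\sum_{n\geq0}P^n(x,y)$, and transience means that $\Gr(x,x)<\infty$ for all $x$. The Markov property gives $\Gr(x,y)\leq\Gr(y,y)$. Applied to the transpose, it gives $\Gr(x,y)\leq\Gr(x,x)$.

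We have $\En_\mu(f)=\langle f,f-Pf\rangle$, which is continuous on $\ell^2(X)$. In the definition of capacity we may therefore allow all $f\in\ell^2(X)$. By truncation we may also require $0\leq f\leq1$. A connected graph is transient if and only if its vertices have positive capacity~\cite[Theorem~2.12]{W}.

The function $g\mapsto\|f(\,\cdot\,.g)-f\|_2$ is symmetric and subadditive. Writing each generator as a word in $(\supp\mu)^{\pm1}$, we see that if $\supp\mu$ generates $G$, then
\begin{equation}\label{compare}
\En_\Gamma\leq C\En_\mu,\qquad\kappa_\Gamma\leq C\kappa_\mu,\qquad\Phi_\mu\leq C\Phi_\Gamma.
\end{equation}

The next lemma is a non-reversible version of the classical estimate for the capacity of a level set of a potential (see~\cite{Ma}). It does not assume transience.

\begin{lem}\label{level}
Let $0\leq f\in\ell^1(X)$ and $t>0$. If $\sum_y\Gr(x,y)f(y)\geq t$ for all $x$ in a finite set $B$, then $\capa_\mu(B)\leq\|f\|_1/t$. The same holds with $\Gr(y,x)$ in place of $\Gr(x,y)$.
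\end{lem}

\begin{proof}
By decreasing $t$ slightly we may assume that the inequality on $B$ is strict. For $r<1$ close to $1$, the function $v=\sum_nr^nP^nf\in\ell^1(X)$ is at least $t$ on $B$, and $v-Pv=f-(1-r)Pv\leq f$. Put $w=\min(v,t)$ and $z=v-w\geq0$. Since $w=t$ on the support of $z$ and $\|Pz\|_1=\|z\|_1$,
$$\langle w,z-Pz\rangle\geq t\|z\|_1-t\|Pz\|_1=0.$$
Hence $\En_\mu(w)\leq\langle w,v-Pv\rangle\leq t\|f\|_1$. The test function $w/t$ gives the first claim. For the second, use the reflected measure.
\end{proof}

In particular $\Gr(x,x)\leq1/\capa_\mu(\{x\})$. With (\ref{compare}), this recovers the known fact that on a transient graph all non-degenerate measures induce transient walks.

The following bound is due, in various forms, to Thomassen~\cite{Th}, Benjamini--Kozma~\cite{BK} and Lyons--Morris--Schramm~\cite{LMS}. We include a proof of the form we use.

\begin{lem}\label{iso}
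If $\Gamma$ is $I$-isoperimetric, then $1/\kappa_\Gamma(k)\leq C\sum_{j\geq k}I(j)^{-2}$. Consequently $\Phi_\Gamma\leq C\Psi_I$.
\end{lem}

\begin{proof}
Let $J(k)=\min\{|\partial B|:k\leq|B|<\infty\}$. Then $J\geq cI$, and adding a vertex to a minimiser shows that $J(k+1)\leq J(k)+d$.

Let $0\leq f\leq1$ be finitely supported and equal to $1$ at $k$ points. Enumerate $X$ so that $f(x_1)\geq f(x_2)\geq\cdots$. Put
$$k_0=k,\qquad k_{i+1}=k_i+\lceil J(k_i)/(2d)\rceil,\qquad\Delta_i=f(x_{k_i})-f(x_{k_{i+1}}),$$
so that $\sum_i\Delta_i=1$. Fewer than $J(k_i)/2$ pairs $(x,s)$ have $x.s=x_j$ with $k_i<j<k_{i+1}$. So for at least $J(k_i)/2$ pairs $(x,s)\in\partial\{x_1,\dots,x_{k_i}\}$, the interval $[f(x.s),f(x)]$ contains $[f(x_{k_{i+1}}),f(x_{k_i})]$. The latter intervals have disjoint interiors. With the Cauchy--Schwarz inequality, this gives
$$4d\,\En_\Gamma(f)\geq\sum_iJ(k_i)\Delta_i^2\geq\Big(\sum_i\frac1{J(k_i)}\Big)^{-1}.$$
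For $k_i\leq j<k_{i+1}$ we have $J(j)\leq\frac32J(k_i)$, whence $1/J(k_i)\leq\frac{9d}2\sum_{k_i\leq j<k_{i+1}}J(j)^{-2}$. Summing over $i$ finishes the proof.
\end{proof}

We now construct the examples needed for Theorem~\ref{sharp}. They adapt the idea, found in Kaimanovich~\cite{K83}, of preventing a lamp from stabilising by rare steps that switch many lamps at once.

\begin{propo}\label{counter}
If $\liminf\phi/\Psi_I=0$, there are an $I$-isoperimetric Schreier graph and a symmetric non-degenerate measure with a finite $\phi$-moment such that the induced walk is transient and almost surely does not converge to an end.
\end{propo}

\begin{proof}
\textit{Reduction to $\sum_jI(j)^{-2}<\infty$.} Suppose the series diverges, so that $\Psi_I(n)=n$. Choose $n_1<n_2<\cdots$ such that $\phi(n_i)\leq8^{-i}n_i$ and the sums $b_i=\sum_{n_i\leq j<n_{i+1}}I(j)^{-2}$ are at least $1$ and non-decreasing. Put $I'(j)=\min\{j,2^i\sqrt{b_i}\,I(j)\}$ for $n_i\leq j<n_{i+1}$, and $I'(j)=I(j)$ for $j<n_1$. Then $I'\geq I$ is non-decreasing, $\sum_jI'(j)^{-2}<\infty$, and $\Psi_{I'}(n_i)\geq4^{-i}n_i$. We may thus replace $I$ by $I'$.

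\textit{An auxiliary graph.} Let $s_0=1$ and $V_r=s_0+\dots+s_r$. Set $s_{r+1}=2s_r$ if $s_r<I(16V_r)$, and $s_{r+1}=s_r$ otherwise. Then $V_{r+1}\leq3V_r$, and
\begin{equation}\label{sizes}
s_{r+1}\leq2I(16V_r),\qquad s_r\geq I(8V_r)/32.
\end{equation}
The first inequality follows by induction. The second follows from $I(k)\leq k$ if $s_r\geq V_r/4$. Otherwise there is a last $q<r$ with $s_{q+1}=s_q$. It satisfies $V_q\geq V_r-2s_r\geq V_r/2$, so $s_r\geq s_q\geq I(16V_q)\geq I(8V_r)$.

Take two copies of the rooted tree in which each vertex of generation $r$ has $s_{r+1}/s_r$ children. Number the first copy $0,1,2,\dots$, one generation after another, starting each generation at a child of the last vertex numbered. Number the second copy $-1,-2,\dots$ in the same way. Let the \textit{level} $L_r$ be the union of the two $r$-th generations, so that $L_0\cup\dots\cup L_r=[-V_r,V_r)\cap\Z$. Add the missing edges $\{n,n+1\}$, each of which lies within a level. Finally, add a bounded degree expander on each level (see~\cite{HLW}): for a fixed $\varepsilon\in(0,1)$, every $B\subset L_r$ with $|B|\leq s_r=|L_r|/2$ has at least $\varepsilon|B|$ edges to $L_r\setminus B$. This gives a simple graph $Y$ of bounded degree on $\Z$.

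Every finite non-empty $B\subset Y$ has at least $cI(2|B|)$ boundary edges. To see this, let $r$ be the largest index with $|B\cap L_r|>s_r$. If there is no such index, or if $|B|\geq4V_r$, the expanders give $\varepsilon|B|/2$ boundary edges. Otherwise, $B\cap L_r$ has either $s_r/2$ children outside $B$ or $s_r/2$ children in $B$. In both cases there are at least $\varepsilon s_r/2$ boundary edges, and (\ref{sizes}) applies.

\textit{The action and the measure.} Split the edges of $Y$ not of the form $\{n,n+1\}$ into finitely many non-empty matchings, viewed as involutions $a_1,\dots,a_m$ of $\Z$. Let these and $t:n\mapsto n+1$ act on the first coordinate of $X=\Z\times\{0,1\}$. Let $\sigma$ exchange $(0,0)$ and $(0,1)$, and let $G$ be generated by $S=\{t^{\pm1},a_1,\dots,a_m,\sigma\}$. Apart from loops, $\Gamma$ consists of two copies of $Y$ joined by one edge. At least half of any finite set lies in one copy, so $\Gamma$ is $I$-isoperimetric. By Lemma~\ref{iso} it is transient.

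The involution $\sigma_r=\prod_{-V_r\leq n<V_r}t^{-n}\sigma t^n$ exchanges the two copies of $L_0\cup\dots\cup L_r$. The product telescopes, so $|\sigma_r|\leq6V_r$. We take
$$\mu=\tfrac12u_S+\sum_ip_i\delta_{\sigma_{r_i}}+\Big(\tfrac12-\sum_ip_i\Big)\delta_e,$$
with $p_i$ and $r_i$ to be chosen. Whatever the choice, the level of $Z_n$ is the transient birth-and-death chain with reversible measure $(s_r)$ and conductance $s_{r+1}/(2d)$ between $r$ and $r+1$. Started at $0$, this chain visits $q$ on average $2d\,s_q\sum_{i>q}s_i^{-1}$ times.

Let $O_r$ be the total time it spends in $\{0,\dots,r\}$, and let $M_r=\EE_0O_r$. For $V_{i-1}<j\leq V_i$ we have $V_{i-1}\geq j/3$ and $s_i\leq2I(16j)$. There are $s_i$ such $j$, so
$$M_r=2d\sum_{i\geq1}\frac{\min(V_{i-1},V_r)}{s_i}\geq c\sum_{j\geq2}\frac{\min(j,V_r)}{I(16j)^2}\geq c'\sum_{j\geq1}\frac{\min(j,V_r)}{I(j)^2}\geq c'\Psi_I(V_r).$$
The middle inequality uses the monotonicity of $I$, and the terms with $j<32$ only affect the constant.

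Since $I(j)\leq j$, the function $\Psi_I$ is unbounded. Choose $n_i$ with $\phi(n_i)\leq2^{-i}\Psi_I(n_i)$, and let $r_i$ be maximal with $6V_{r_i}\leq n_i$. Then $n_i\leq18V_{r_i}$, so $M_{r_i}\geq c\Psi_I(n_i)$ by concavity of $\Psi_I$. Put $p_i=1/M_{r_i}$. If the $n_i$ grow fast enough, then $\sum p_i\leq\frac12$. The $\phi$-moment is finite because $p_i\phi(|\sigma_{r_i}|)\leq C2^{-i}$.

\textit{Non-convergence.} The chain started at $0$ passes through every level, so $\EE_qO_r\leq M_r$ for all $q$. The Markov property gives $\EE_0O_r^2\leq2M_r^2$, and the Paley--Zygmund inequality gives $\PP_0(O_r\geq M_r/2)\geq\frac18$. Hence the event $\{\sum_ip_iO_{r_i}=\infty\}$ has probability at least $\frac18$. It is shift-invariant, and harmonic functions of a birth-and-death chain on $\N_0$ are constant. So it has probability one from every starting level.

The sum over $n$ of the conditional probabilities, given the past, that the second coordinate changes at step $n$ is at least $\sum_ip_iO_{r_i}$. By the conditional Borel--Cantelli lemma, the walk almost surely moves between the two copies of $Y$ infinitely often.
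\end{proof}

\section{Proof of main Theorem~\ref{main}}\label{proofmain}

As in~\cite{St}, whose argument goes back to Kaimanovich~\cite{K91}, we estimate the expected number of steps that pass through a given vertex. In~\cite{St} the Green function is bounded by its maximum. We use instead a bound on its $k$-th largest value.

\begin{lem}\label{occupation}
If the walk is transient, then for every $x\in X$ and every finite $B\subset X$,
$$\sum_{y\in B}\Gr(x,y)\leq\big(1+\Gr(x,x)\big)\,\Phi_\mu(|B|).$$
\end{lem}

\begin{proof}
Let $t_k$ be the $k$-th largest value of $\Gr(x,\cdot)$ on $B$. Lemma~\ref{level} with $f=\delta_x$ gives $t_k\kappa_\mu(k)\leq1$. Also $t_k\leq\Gr(x,x)$. Adding these, we get $t_k\leq(1+\Gr(x,x))/(1+\kappa_\mu(k))$.
\end{proof}

Fix a geodesic word $s_1\cdots s_{|g|}$ for each $g\in G$. Following the words of $h_1,h_2,\dots$ from $Z_0$ gives a nearest-neighbour path through all the $Z_n$, which we call the \textit{traced path}. The word of $g$, read from $y$, meets a vertex $z$ exactly when $y$ belongs to
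$$D_g(z)=\{z.(s_1\cdots s_i)^{-1}:0\leq i\leq|g|\}.$$
Since $h_{n+1}$ is independent of $Z_n$, the expected number of steps during which the traced path from $x$ meets $z$ is
\begin{equation}\label{count}
N(x,z)=\sum_g\mu(g)\sum_{y\in D_g(z)}\Gr(x,y)\leq\big(1+\Gr(x,x)\big)\sum_g\mu(g)\big(1+\Phi_\mu(|g|)\big).
\end{equation}
By hypothesis this is finite. So for each finite $K$, almost surely the traced path eventually avoids $K$, and from then on it stays in one component of $\Gamma\setminus K$. There are countably many such $K$, and convergence follows. The last assertion of Theorem~\ref{main} follows from (\ref{compare}). \qed

\begin{proof}[Proof of Theorem~\ref{sharp}]
Theorem~\ref{main} and Lemma~\ref{iso} show that 1 implies 2. Clearly 2 implies 3. Proposition~\ref{counter} shows that 3 implies 1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exit}]
Suppose first that $\kappa_\Gamma$ is unbounded, and fix $k$ with $\kappa_\Gamma(k)>0$. If $f(x)=1$ and $\En_\Gamma(f)\leq1/(8dk^2)$, then $f\geq\frac12$ on the ball of radius $k$ around $x$, and so $\En_\Gamma(f)\geq\kappa_\Gamma(k)/4$. Thus $\kappa_\Gamma(1)>0$. By Lemma~\ref{level} and (\ref{compare}), $\Gr(x,x)$ is bounded uniformly in $x$, and the sets $\{x:\Gr(x,y)\geq t\}$ are finite for $t>0$. Dominated convergence in (\ref{count}) shows that $N(x,z)\to0$ as $x\to\infty$, for each $z$. Hence, for finite $K$, the probability that the walk from $x$ ever leaves its component of $\Gamma\setminus K$ tends to $0$. This proves part~2. By irreducibility it also proves part~1 in this case.

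Suppose now that $\kappa_\Gamma$ is bounded, so that $\mu$ has a finite first moment. Let $A$ be a transient component of $\Gamma\setminus K$. Then $\Gamma$ is transient and Theorem~\ref{main} applies. It suffices to find $x\in A$ with $\sum_{z\in K}N(x,z)<1$. This sum equals $\sum_y\Gr(x,y)f(y)$ for the summable function $f=\sum_{z\in K}\sum_g\mu(g)1_{D_g(z)}$. If there is no such $x$, Lemma~\ref{level} and (\ref{compare}) give $\capa_\Gamma(B)<C$ for all finite $B\subset A$.

In that case fix $a\in A$, and choose finitely supported $f_1,f_2,\dots$ with $\En_\Gamma(f_i)\leq C$, such that $f_i$ equals $1$ at $a$ and at all vertices of $A$ within distance one of $\bigcup_{j<i}\supp f_j$. Along each edge of $A$ at most one $f_i$ varies. So $(f_1+\dots+f_m)/m$ equals $1$ at $a$ and has energy at most $C/m$ on $A$. This contradicts the transience of $A$.

Finally, if there are two disjoint transient components, then the shift-invariant event of converging to an end of the first has probability strictly between $0$ and $1$.
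\end{proof}

\section{Proof of Theorem~\ref{poisson}}

\begin{defi}\label{cones}
A \emph{height} is a function $\lambda:X\to\N_0$ with finite level sets such that $|\lambda(x.s)-\lambda(x)|\leq\Lambda$ for some constant $\Lambda$ and all $x\in X$, $s\in S$. For $R\in\N_0$, the \emph{cone} $C_R(x)$ is the component of $x$ in the subgraph spanned by $\{\lambda\geq\lambda(x)-R\}$. Two vertices $x,x'$ have the same \emph{$R$-type} if some isomorphism of labelled graphs $C_R(x)\to C_R(x')$ sends $x$ to $x'$ and changes $\lambda$ by an additive constant. We say that $\Gamma$ has \emph{finitely many cone types} if, for some height, there are finitely many $R$-types for each $R$.
\end{defi}

With the distance to a base point as height, this holds for Schreier graphs that are context-free in the sense of Muller and Schupp~\cite{MS}. These include the Cayley graphs of free and virtually free groups.

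We will cut the trajectory into independent blocks. Decompositions by cones were used for nearest-neighbour walks by Nagnibeda and Woess~\cite{NW}. To the blocks we apply Kaimanovich's method of conditional entropy~\cite{K00}. As for free semigroups~\cite{FT}, the entropy conditioned on the limit is finite even when the entropy itself is not.

Replacing $\mu$ by $\frac12(\mu+\delta_e)$ changes neither the harmonic functions nor the exit measures. Cheeger's inequality (see~\cite[Theorem~10.3]{W}) and (\ref{compare}) give $\En_\mu(f)\geq c\|f\|_2^2$, and we have $\|\frac12(f+Pf)\|_2^2\leq\|f\|_2^2-\frac12\En_\mu(f)$. We may therefore assume that $P^n(x,y)\leq\rho^n$ with $\rho<1$. By Lemma~\ref{iso} and Section~\ref{proofmain}, the traced path converges almost surely to an end $Z_\infty$.

Given $R$, call $n$ a \textit{cut time} if
\begin{equation}\label{cut}
\begin{gathered}
\lambda(Z_m)\geq\lambda(Z_n)\text{ for all }m\geq n,\text{ and}\\
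\lambda\geq\lambda(Z_n)-R\text{ along the traced path after time }n.
\end{gathered}
\end{equation}
The second condition says that the traced path stays in $C_R(Z_n)$.

\begin{lem}\label{density}
For $R$ large enough, the set of cut times almost surely has positive upper density.
\end{lem}

\begin{proof}
For every $m$ we have
$$\Gr(x,y)\leq\sum_{n\leq m}\PP\big(|w_n|\geq\dist(x,y)\big)+\frac{\rho^m}{1-\rho}.$$
So $\Gr(x,y)\to0$ uniformly as $\dist(x,y)\to\infty$. By dominated convergence in (\ref{count}), the same holds for $N(x,y)$.

We have $C_R(x)=C_0(y)$, where $y$ is a lowest vertex of $C_R(x)$. Hence the number of vertices of $C_R(x)$ with a neighbour outside it is bounded independently of $x$ and $R$. These vertices are at distance at least $R/\Lambda-1$ from $x$. We can thus fix $R$ such that, for every $x$, the traced path from $x$ stays in $C_R(x)$ with probability at least $\frac34$.

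Let $M$ bound the sizes of the sets $C_R(x)\cap\{\lambda\leq\lambda(x)\}$, and choose $n_0$ with $M\rho^{n_0}/(1-\rho)\leq\frac14$. With probability at least $\frac12$, the traced path stays in $C_R(x)$ and $\lambda(Z_n)>\lambda(x)$ for all $n>n_0$. On this event, a time that minimises $\lambda(Z_n)$ is a cut time in $[0,n_0]$.

By the Markov property, each interval $[n,n+n_0]$ contains a cut time with probability at least $\frac12$. By the reverse Fatou lemma, the upper density is positive with probability at least $1/(2n_0+2)$, whatever the starting point. This event is shift-invariant, so L\'evy's zero-one law shows that it has probability one.
\end{proof}

Fix this $R$ and the bound $M$. The \textit{type} of a cut time $n$ is the $R$-type of $Z_n$. Let the walk start at a vertex $x$ of type $\theta$. The set $\Omega_\theta$ of increment sequences for which $0$ is a cut time depends only on $\theta$. On $\Omega_\theta$ we have $C_R(Z_n)\subset C_R(x)$, so the types of the $Z_n$ and the differences $\lambda(Z_n)-\lambda(x)$ also depend only on $\theta$ and the increments.

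If $n$ is a cut time and $m<n$, then $m$ is a cut time as soon as its conditions (\ref{cut}) hold up to time $n$. Indeed, we then have $\lambda(Z_n)\geq\lambda(Z_m)$, and the conditions for $n$ imply the rest. So the event that $0$ and $n$ are consecutive cut times of type $\theta$ has the form
$$\{(h_1,\dots,h_n)\in\mathcal B_{\theta,n}\}\cap\{(h_{n+1},h_{n+2},\dots)\in\Omega_\theta\}$$
for a set $\mathcal B_{\theta,n}\subset G^n$. Suppose $\PP(\Omega_\theta)>0$ and put $Q_\theta=\PP(\,\cdot\mid\Omega_\theta)$. It follows that under $Q_\theta$ the cut times $0=\tau_0<\tau_1<\cdots$ of type $\theta$ form a renewal process, possibly terminating. If it does not terminate, the blocks $(h_{\tau_{i-1}+1},\dots,h_{\tau_i})$ are independent and identically distributed.

Call $\theta$ \textit{positive} if $\PP(\Omega_\theta)>0$ and $\tau_1$ has finite mean under $Q_\theta$. Cut times of any other type almost surely have density zero, by the law of large numbers. There are finitely many types, so Lemma~\ref{density} shows that almost every trajectory has a cut time of positive type.

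Let $\psi$ be a bounded harmonic function, and let $U=\lim\psi(Z_n)$ be its martingale limit.

\begin{lem}\label{entropy}
If $x$ has positive type $\theta$, there is a Borel function $u_x$ on the ends, bounded by $\|\psi\|_\infty$, such that the walk from $x$ satisfies $U=u_x(Z_\infty)$ almost surely on $\Omega_\theta$.
\end{lem}

\begin{proof}
We work under $Q_\theta$. Put $Y_k=Z_{\tau_k}$ and $\ell_k=\lambda(Y_k)-\lambda(Y_{k-1})\geq0$. The $\ell_k$ are independent and identically distributed. Since $Q_\theta$ is absolutely continuous with respect to $\PP$, the law of large numbers gives
$$\sum_{i\leq k}\log(1+\ell_i)\leq\sum_{n\leq\tau_k}\log(1+\Lambda|h_n|)=O(\tau_k)=O(k)$$
almost surely. Hence $\EE\log(1+\ell_1)<\infty$.

Let $\Sigma_k=\ell_1+\dots+\ell_k$. For every $a>0$,
$$\EE\log(1+\Sigma_k)\leq\log(1+ka)+k\,\EE[\log(1+\ell_1);\,\ell_1>a],$$
so the left side is $o(k)$. Comparison with the distribution proportional to $(1+j)^{-2}$ bounds the Shannon entropy: $\mathsf H(\Sigma_k)\leq2\EE\log(1+\Sigma_k)+1$.

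The pair $(Z_\infty,\Sigma_k)$ determines $C_R(Y_k)$, which is the component of $\{\lambda\geq\lambda(x)+\Sigma_k-R\}$ containing the end $Z_\infty$. This leaves at most $M$ possibilities for $Y_k$. Therefore
$$H_k:=\mathsf H(Y_k\mid Z_\infty)\leq\mathsf H(\Sigma_k)+\log M$$
is finite and $o(k)$.

Let $\beta_j$ be the list of the first $j$ blocks, and let $k\geq j$. Given $\beta_j$, the isomorphism $C_R(x)\to C_R(Y_j)$, which is also a bijection on ends, carries the law of $(Y_{k-j},Z_\infty)$ to the conditional law of $(Y_k,Z_\infty)$. So $\mathsf H(Y_k\mid\beta_j,Z_\infty)=H_{k-j}$. Moreover, given $Y_k$, the pair $(U,Z_\infty)$ is independent of $\beta_j$. The data processing inequality for conditional mutual information gives
$$0\leq\mathsf I(\beta_j;U\mid Z_\infty)\leq\mathsf I(\beta_j;Y_k\mid Z_\infty)=H_k-H_{k-j}.$$
Sum this over $k=j,2j,\dots,mj$, divide by $m$, and let $m\to\infty$. We find that $U$ and $\beta_j$ are independent given $Z_\infty$. Thus $\EE[U\mid\beta_j,Z_\infty]=\EE[U\mid Z_\infty]$ for all $j$. As $j\to\infty$ the left side tends to $U$.
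\end{proof}

It remains to combine the functions $u_x$. By non-degeneracy there is $R_0$ such that each $s\in S$ is a product of elements of $\supp\mu$ of total length at most $R_0$. Call a pair $(x,W)$ \textit{admissible} if $x$ has a positive type $\theta$, the set $W$ is a component of $\{\lambda\geq\lambda(x)+\Lambda R_0\}$, and the walk from $x$ converges to an end of $W$ with positive $Q_\theta$-probability.

Let $(x,W)$ be admissible and let $y\in W$. The walk from $x$ can enter $W$ without violating the conditions (\ref{cut}) for time $0$. By the choice of $R_0$, it can then follow a path in $W$ to $y$, still without violating them. Any continuation whose traced path stays in $W$ gives a sequence in $\Omega_\theta$. By Lemma~\ref{entropy}, the walk from $y$ therefore satisfies $U=u_x(Z_\infty)$ almost surely on the event that its traced path stays in $W$.

A traced path that converges to an end of $W$ stays in $W$ from some time on. By the Markov property, for \textit{every} starting point we have $U=u_x(Z_\infty)$ almost surely on the event that $Z_\infty$ is an end of $W$.

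Since a cut time of positive type exists, $Z_\infty$ is almost surely an end of $W$ for some admissible pair $(x,W)$. Enumerate these pairs. Put $u(\xi)=u_x(\xi)$ for the first pair such that $\xi$ is an end of $W$, and $u(\xi)=0$ if there is none. Then $U=u(Z_\infty)$ almost surely, so $\psi(y)=\EE_yU=\int u\,d\nu_y$ for all $y$. This proves Theorem~\ref{poisson}. \qed

\section{Thompson's groups $T$ and $F$}

\begin{proof}[Proof of Theorem~\ref{thompson}, part 1]
Identify $x\in\Fr/\Z$ with its binary expansion, a finite word that is empty or ends in $1$. Let $\lambda(x)$ be its length. Joining each $x\neq0$ to $2x$, that is, deleting the first letter, defines a tree $\mathcal T$ in which all vertices other than $0$ have degree three.

There is $m$ such that each $s\in S$ maps each standard dyadic interval of length $2^{-m}$ affinely onto a standard dyadic interval. On words longer than $m$, it thus replaces the first $m$ letters by a word that depends only on them and on $s$. So $\lambda$ is a height, and neighbours in $\Gamma$ are at bounded distance in $\mathcal T$. Conversely, on each quarter of the circle the doubling map agrees with an element of $T$. Hence $\Gamma$ and $\mathcal T$ are bi-Lipschitz equivalent. In particular $\Gamma$ is non-amenable, and its ends are the left-infinite words ending in $1$, which are the odd $2$-adic integers.

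If $x=pv$, where $p$ has length $R+m$ and $v$ is non-empty, then $C_R(x)$ consists of words $p'v$ with $p'$ of length at least $m$. The generators act on these without reading $v$, so the $R$-type of $x$ depends only on $p$. Only finitely many words are too short to be written in this way. Thus there are finitely many cone types, and Theorems~\ref{main}, \ref{exit} and~\ref{poisson} apply.
\end{proof}

For the other two parts we use mixtures of measures at rapidly growing scales, as in Kaimanovich--Vershik~\cite{KV} and Juschenko--Zheng~\cite{JZ}. The additional work lies in controlling word lengths.

We use the conjugate action of $F$ on $\Fr\subset\R$ (see~\cite{K17}). In it, $F$ consists of the increasing piecewise linear homeomorphisms of $\R$ that preserve $\Fr$, have finitely many break points, all dyadic, have slopes in $2^\Z$, and are integer translations near $\pm\infty$.

For either group, let $A$ be the set of points $a/2^n$ with $n\geq2$ and $a\equiv1\pmod4$. Integer translations preserve $A$. A map $x\mapsto2^ix+b$ with $b$ dyadic preserves the numerator modulo $4$ once the denominator is large. So $\partial A$ is finite. The proportion of $2^{-m}\Z/\Z$ that lies in $A$ tends to $\frac12$ as $m\to\infty$.

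Our measures are mixtures of probability measures $\eta_0,\eta_1,\dots$. We sample each increment by first choosing an \textit{index} $j$ and then sampling from $\eta_j$. Let $\tau_k$ now denote the first time at which the index is at least $k$. Then $\tau_k\to\infty$ almost surely.

\begin{lem}\label{coupling}
Suppose that for all $x,y$ the total variation distance between the laws of $x.w_{\tau_k}$ and $y.w_{\tau_k}$ tends to $0$, and that $\PP(x.w_{\tau_k}\in A)\to\frac12$. Then the Poisson boundary is trivial, and the walk almost surely does not converge to an end.
\end{lem}

\begin{proof}
By optional stopping, bounded harmonic functions are constant. So the shift-invariant events ``eventually in $A$'' and ``eventually outside $A$'' have probability $0$ or $1$. By Fatou's lemma each has probability at most $\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thompson}, part 2]
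Word length in $T$ is at most a constant times the number of carets in a tree pair diagram~\cite{BCST}. So there is an integer $C$ such that rotations by elements of $2^{-m}\Z/\Z$ have length at most $C2^m$. By monotonicity, $\liminf_m\phi(C2^m)/m=0$. Choose $m_k\geq2m_{k-1}$ such that $p_k=k/m_k$ satisfies
$$p_k\leq2^{-k-1},\qquad p_k\phi(C2^{m_k})\leq2^{-k}.$$
Let $\eta_0=u_S$, and for $k\geq1$ let $\eta_k$ be uniform on the rotations by $2^{-m_k}\Z/\Z$. The measure $\mu=(1-\sum p_k)\eta_0+\sum p_k\eta_k$ is symmetric and non-degenerate, and has a finite $\phi$-moment.

For $n<\tau_k$ we have $\lambda(x.w_n)\leq\max(\lambda(x),m_{k-1})+\Lambda n$. Also $\EE\tau_k\leq m_k/k$. So for large $k$, the point $x.w_{\tau_k-1}$ lies in $2^{-m_k}\Z/\Z$ with probability at least $1-2\Lambda/k$. In that case, given the index $j\geq k$ of the next step, $x.w_{\tau_k}$ is uniform on $2^{-m_j}\Z/\Z$. Lemma~\ref{coupling} applies.
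\end{proof}

\begin{proof}[Proof of Theorem~\ref{thompson}, part 3]
Let $t\in F$ be the translation by $1$. For a dyadic $r\geq1$, choose $a\in F$ that sends $0$ to $r$ and is the translation by $\lceil r\rceil$ outside $[-1,1]$. It exists because any two intervals with dyadic endpoints are related by a dyadic piecewise linear map~\cite{CFP}. For an integer $L\geq0$ define $g_{r,L}\in F$ by
$$x.g_{r,L}=\begin{cases}x.a&x\leq0,\\x+r&0\leq x\leq L,\\(x-L).a+L&x\geq L.\end{cases}$$
This element moves no point to the left. The element $b=g_{r,1}a^{-1}$ fixes $(-\infty,0]$ pointwise, and checking the cases $x\leq L$ and $x\geq L$ gives $g_{r,L+1}=t^{-L}bt^Lg_{r,L}$. By induction $g_{r,L}=t^{-L}(tb)^La$. Hence $|g_{r,L}|=O(L)$ for fixed $r$.

Let $p_0=1$ and $\eta_0=(1-\varepsilon)\delta_t+\varepsilon u_S$, where $\varepsilon>0$ satisfies $1-\varepsilon>\varepsilon\sup_{x,s}|x.s-x|$. Let $X_1\subset X_2\subset\cdots$ be finite sets exhausting $\Fr$. We define inductively weights $p_k$ and measures $\eta_k$, each supported on finitely many of the $g_{r,L}$.

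Let $\mu_{k-1}$ be the normalisation of $\sum_{j<k}p_j\eta_j$. Under the $\mu_{k-1}$-walk every point tends to $+\infty$ almost surely, by the law of large numbers, and the steps are bounded. As the support is finite, from some time on each step translates all of $X_k.w_n$ by a single integer. So there are integers $m_k\geq k$ and $C_k,n_k\geq1$ such that, with probability at least $1-1/k$,
\begin{equation}\label{good}
X_k.w_n\subset2^{-m_k}\Z\cap[0,C_kn]\quad\text{and}\quad\operatorname{diam}(X_k.w_n)\leq m_k/k\quad\text{for all }n\geq n_k.
\end{equation}
Let $J_k=2^{-m_k}\Z\cap[1,m_k+1)$. Choose an integer $B_k$ such that $|g_{r,L}|\leq B_kL$ for all $r\in J_k$ and $L\geq1$. Since $\liminf_L\phi(B_kL)/L=0$, we can choose $L_k$ such that $p_k=kC_k/L_k$ satisfies
$$p_k\leq\frac{p_{k-1}}{2k},\qquad p_kn_k\leq\frac1k,\qquad p_k\phi(B_kL_k)\leq2^{-k}.$$
Let $\eta_k$ be the law of $g_{r,L_k}$ with $r$ uniform in $J_k$. This completes the induction. The normalisation $\mu$ of $\sum_{j\geq0}p_j\eta_j$ is non-degenerate and has a finite $\phi$-moment.

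For the $\mu$-walk, $\tau_k$ is geometric with parameter between $p_k/2$ and $2p_k$. So $\PP(\tau_k\leq n_k)\leq2/k$ and $\PP(C_k\tau_k>L_k)\leq2/k$. The index at time $\tau_k$ exceeds $k$ with probability at most $1/k$. Given $\tau_k$ and the step taken at that time, the earlier increments are independent with law $\mu_{k-1}$.

By (\ref{good}), outside an event of probability at most $6/k$, the set $X_k.w_{\tau_k-1}$ lies in $2^{-m_k}\Z\cap[0,L_k]$ and has diameter at most $m_k/k$, and the next step adds to it an independent uniform element of $J_k$. For $x,y\in X_k$, the laws of $x.w_{\tau_k}$ and $y.w_{\tau_k}$ are therefore within $7/k$ in total variation. The law of $x.w_{\tau_k}$ modulo $1$ is within $6/k$ of the uniform law on $2^{-m_k}\Z/\Z$. Lemma~\ref{coupling} finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} I.~Benjamini and G.~Kozma. A resistance bound via an isoperimetric inequality. \textit{Combinatorica} 25, 2005.

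\bibitem{BCST} J.~Burillo, S.~Cleary, M.~Stein and J.~Taback. Combinatorial and metric properties of Thompson's group $T$. \textit{Trans. Amer. Math. Soc.} 361, 2009.

\bibitem{CFP} J.~W. Cannon, W.~J. Floyd and W.~R. Parry. Introductory notes on Richard Thompson's groups. \textit{Enseign. Math.} 42, 1996.

\bibitem{CFFT} K.~Chawla, B.~Forghani, J.~Frisch and G.~Tiozzo. The Poisson boundary of hyperbolic groups without moment conditions. arXiv:2209.02114.

\bibitem{CF} K.~Chawla and J.~Frisch. Non-realizability of the Poisson boundary. arXiv:2506.14029.

\bibitem{FT} B.~Forghani and G.~Tiozzo. Random walks of infinite moment on free semigroups. arXiv:1712.00860.

\bibitem{HLW} S.~Hoory, N.~Linial and A.~Wigderson. Expander graphs and their applications. \textit{Bull. Amer. Math. Soc.} 43, 2006.

\bibitem{JZ} K.~Juschenko and T.~Zheng. Infinitely supported Liouville measures of Schreier graphs. \textit{Groups Geom. Dyn.} 12, 2018.

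\bibitem{K83} V.~A. Kaimanovich. Examples of nonabelian discrete groups with nontrivial exit boundary. \textit{Zap. Nauchn. Sem. LOMI} 123, 1983.

\bibitem{K91} V.~A. Kaimanovich. Poisson boundaries of random walks on discrete solvable groups. In \textit{Probability Measures on Groups X}, 1991.

\bibitem{K00} V.~A. Kaimanovich. The Poisson formula for groups with hyperbolic properties. \textit{Ann. of Math.} 152, 2000.

\bibitem{K17} V.~A. Kaimanovich. Thompson's group $F$ is not Liouville. In \textit{Groups, Graphs and Random Walks}, Cambridge University Press, 2017.

\bibitem{KV} V.~A. Kaimanovich and A.~M. Vershik. Random walks on discrete groups: boundary and entropy. \textit{Ann. Probab.} 11, 1983.

\bibitem{KW} V.~A. Kaimanovich and W.~Woess. The Dirichlet problem at infinity for random walks on graphs with a strong isoperimetric inequality. \textit{Probab. Theory Related Fields} 91, 1992.

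\bibitem{LMS} R.~Lyons, B.~Morris and O.~Schramm. Ends in uniform spanning forests. \textit{Electron. J. Probab.} 13, 2008.

\bibitem{Ma} V.~Maz'ya. \textit{Sobolev Spaces}. Springer, 1985.

\bibitem{Mo} C.~M\"onch. The one-point Schreier Poisson boundary of Thompson's group $F$. arXiv:2606.23896.

\bibitem{MS} D.~E. Muller and P.~E. Schupp. The theory of ends, pushdown automata, and second-order logic. \textit{Theoret. Comput. Sci.} 37, 1985.

\bibitem{NW} T.~Nagnibeda and W.~Woess. Random walks on trees with finitely many cone types. \textit{J. Theoret. Probab.} 15, 2002.

\bibitem{PW} M.~A. Picardello and W.~Woess. Martin boundaries of random walks: ends of trees and groups. \textit{Trans. Amer. Math. Soc.} 302, 1987.

\bibitem{St} B.~Stankov. Convergence towards the end space for random walks on Schreier graphs. arXiv:1905.10120.

\bibitem{Th} C.~Thomassen. Isoperimetric inequalities and transient random walks on graphs. \textit{Ann. Probab.} 20, 1992.

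\bibitem{W} W.~Woess. \textit{Random Walks on Infinite Graphs and Groups}. Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
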